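\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Is}{I_{\mathrm{simple}}}

\title{Intersection Number and Collar Width on Hyperbolic Surfaces of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interaction strength $I(X)$ of a closed hyperbolic surface is the supremum of $i(\alpha,\beta)/(\ell(\alpha)\ell(\beta))$ over pairs of closed geodesics. Torkaman found its leading term as the systole tends to zero in a fixed genus $g$. We give a formula in terms of collar widths that holds uniformly in $g$, with an additive error that tends to zero as $I(X)\to\infty$. When the systole is at most $c/\sqrt g$, we show that $I(X)$ is determined exactly by simple geodesics, and that this range is optimal up to the constant $c$. We also find the exact maximum of $I(X)$ for a given small systole, and answer three questions of Torkaman in the negative.
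\end{abstract}

\tableofcontents

\section{Introduction}

The problem of how often two curves of given lengths can cross has been considered for both geometric \cite{Bas}\cite{Tor} and algebraic \cite{MM}\cite{JP} intersection numbers. Let $\Mg$ be the moduli space of closed oriented hyperbolic surfaces of genus $g\ge2$. In this paper, we study the geometric problem on all the spaces $\Mg$ at once. A constant is called \emph{universal} if it depends neither on the surface nor on its genus.

\textbf{Interaction strength.} For closed geodesics $\alpha,\beta$ on $X\in\Mg$, let $i(\alpha,\beta)$ be the number of pairs of parameters at which they cross transversally. In particular, $i(\alpha,\alpha)$ counts each double point twice, as it does for geodesic currents. Following Torkaman \cite{Tor}, put
$$
I(X):=\sup_{\alpha,\beta}\frac{i(\alpha,\beta)}{\ell(\alpha)\ell(\beta)}.
$$
Restricting the supremum to simple geodesics gives $\Is(X)$, and restricting it to $\alpha=\beta$ gives $I_\Delta(X)$. Write $s_X=\sys(X)$ for the systole. The main result of \cite{Tor} is that, for fixed $g$,
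\begin{equation}\label{eq:tor}
I(X)\sim\frac1{2s_X\log(1/s_X)}\qquad\text{as }s_X\to0.
\end{equation}
We will see that \eqref{eq:tor} is not uniform in $g$, and that its next term is not a function of the systole. In both cases the missing information is the size of the collars.

\textbf{A formula for all genera.} Let $\gamma$ be a simple closed geodesic, and label its sides $+$ and $-$. Let $d_+$, $d_-$ and $d_0$ be the lengths of the shortest essential arcs from $\gamma$ to itself, with interior in $X\setminus\gamma$, having both ends on the side $+$, both ends on the side $-$, and one end on each side. If $\gamma$ separates, then $d_0=\infty$. Define
$$
W(\gamma):=\min\Big(d_0,\frac{d_++d_-}2\Big),\qquad V(\gamma):=2\min(d_+,d_-)-4\log2,
$$
$$
D(\gamma):=\min(W(\gamma),V(\gamma)),\qquad J(X):=\max_\gamma\frac1{\ell(\gamma)\max(D(\gamma),\ell(\gamma))},
$$
where $\gamma$ ranges over simple closed geodesics. The number $W(\gamma)$ is the total width of the widest embedded collar of $\gamma$, when the two halves may have different widths. Our main result is the following.

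\begin{Thm}\label{thm:main}
There is a universal constant $C$ such that, for all $g\ge2$ and all $X\in\Mg$,
$$
\frac17J(X)\le I(X)\le36J(X)\qquad\text{and}\qquad|I(X)-J(X)|\le\frac{C}{\log^2(2+J(X))}.
$$
\end{Thm}

Thus $I(X)-J(X)\to0$ along any sequence of surfaces, of any genera, on which $I(X)\to\infty$. The term $W$ comes from pairing $\gamma$ with a geodesic that crosses it, as in \cite{Tor}. The term $V$ comes from a non-simple geodesic that winds around $\gamma$ on one side. It takes over when one half of the collar is more than about three times as wide as the other.

\textbf{Exact value.} For a simple closed geodesic $\gamma$, let $\Lambda(\gamma):=\inf_\beta\ell(\beta)/i(\gamma,\beta)$, where $\beta$ ranges over closed geodesics. We will see that $W(\gamma)\le\Lambda(\gamma)\le W(\gamma)+\ell(\gamma)^2$.

\begin{Thm}\label{thm:exact}
There is a universal constant $c>0$ such that, if $X\in\Mg$ and $s_X\le c/\sqrt g$, then
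$$
I(X)=\Is(X)=\max_{\ell(\gamma)\le1}\frac1{\ell(\gamma)\Lambda(\gamma)}.
$$
\end{Thm}

\textbf{Optimal bounds.} The next result gives the range of $I(X)$ when only the genus and the systole are known.

\begin{Thm}\label{thm:opt}
There is a universal constant $s_0>0$ such that, if $X\in\Mg$ and $s_X\le s_0$, then
$$
2\sinh^{-1}\Big(\frac1{2\sinh(s_X/4)}\Big)\le\frac1{s_XI(X)}\le2\sinh^{-1}\Big(\frac{6(g-1)}{s_X}\Big)+s_X^2.
$$
The left bound is attained for every $g$ and every value $s_X\le s_0$. The right bound is attained up to $O(s_X^2)$ for every $g$ and every value $s_X\le c/\sqrt g$.
\end{Thm}

In particular, if we write $I(X)=1/(2s_X\log(\kappa(X)/s_X))$, then
$$
\liminf\kappa(X)=4,\qquad\limsup\kappa(X)=12(g-1)\qquad\text{as }X\to\infty\text{ in }\Mg.
$$

\textbf{Complements.} Torkaman asks whether $I(X)$ is realized by two simple closed geodesics for almost every $X$, whether $\Is=I$, and whether $I_\Delta=I/2$ \cite[\S1]{Tor}.

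\begin{Thm}\label{thm:ex}
\begin{itemize}
\item[(a)] For every large $g$, there is $X\in\Mg$ with $s_X=3/\sqrt g$ and $\Is(X)<I(X)$.
\item[(b)] As $g\to\infty$, we have $\inf_{\Mg}\Is/I\to0$ and $\sup_{\Mg}I_\Delta/I\to1$.
\item[(c)] For every $g\ge2$, there is $X\in\Mg$ with $I_\Delta(X)>I(X)/2$.
\item[(d)] For $\theta>0$ and large $g$, there are surfaces $X\in\Mg$ with $s_X=g^{-\theta}$ such that, as $g\to\infty$,
$$
2s_X\log(1/s_X)\,I(X)\to\max\Big(\frac{2\theta}{1+2\theta},\frac12\Big).
$$
\end{itemize}
\end{Thm}

Since $I$ and $\Is$ are continuous \cite{Tor}, the inequality in (a) holds on an open set. So all three questions have negative answers. Part (a) also shows that the range in Theorem \ref{thm:exact} is optimal up to the value of $c$.

\textbf{Outline of the proof of Theorem \ref{thm:main}.} The lower bounds come from explicit curves, and the bound $36J(X)$ from a packing argument (\S\ref{sec:global}). The sharp upper bound is harder, because the widest collars of different short geodesics can overlap, so we cannot treat them one at a time. Instead, we split the length of a geodesic as $p+q$. The part $p$ is spent winding, and is divided among the short geodesics. The part $q$ is shared by all of them, and limits how often each can be visited. For two geodesics of lengths $p+q$ and $p'+q'$, we bound the intersection number by about $J(X)(pq'+p'q+2\sqrt{pp'qq'})$, which is at most $J(X)(p+q)(p'+q')$. There is enough slack in this estimate to absorb the intersections in the thick part (\S\ref{sec:thin}).

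\textbf{Questions.} We have not computed $C$, $c$ or $s_0$, and we leave the following open.
\begin{itemize}
\item What is the largest possible $s_0$ in Theorem \ref{thm:opt}?
\item What is the smallest genus in which $\Is\ne I$?
\end{itemize}

\textbf{Notes and references.} For the algebraic intersection number, Massart and Muetzel \cite{MM} found the order of growth in a fixed genus, and Jiang and Pan \cite{JP} studied the asymptotics and the minimum. Counting intersections in a collar by winding numbers goes back at least to \cite{MM}. We take from \cite{Tor} the division of arcs into two types, the form of the bounds in Lemma \ref{lem:count}, and the idea of packing the space of parameter pairs. Geodesics that wind around a cusp or a short curve are a standard source of self-intersections \cite{Bas}. Lemma \ref{lem:area} is a weighted version of the packing bounds of B\"or\"oczky \cite{Bor} and Bavard \cite{Bav}. The smoothing relation in Lemma \ref{lem:simple} is known from work of Luo \cite{Luo} and D.~Thurston \cite{DT}.

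\section{Hyperbolic geometry}\label{sec:geom}

This section collects estimates on collars and on intersection points. Throughout the paper, $\gamma$ is a simple closed geodesic of length $s$, $L\subset\mathbb H$ is a lift of $\gamma$, and $a$ generates the stabilizer of $L$ in $\pi_1(X)$. We often write $W$ for $W(\gamma)$, and so on.

We use the formulas for trirectangles and right-angled polygons in \cite[Ch.~2]{Bus}. If $f$ is a hyperbolic isometry with translation length $\ell_f$, and $P$ is at distance $\rho$ from its axis, then
\begin{equation}\label{eq:disp}
\sinh(d(P,fP)/2)=\cosh\rho\,\sinh(\ell_f/2).
\end{equation}
We also use the collar theorem \cite[Ch.~4]{Bus}: primitive closed geodesics of length $s\le1$ are simple, and their open neighborhoods of radius $\sinh^{-1}(1/\sinh(s/2))\ge\log(4/s)$ are disjoint embedded annuli.

\textbf{Essential arcs.} An \emph{essential arc} of $\gamma$ is a path that meets $\gamma$ exactly at its endpoints and whose lift joins two different lifts of $\gamma$. The least distance between two lifts of $\gamma$ is
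$$
m=m(\gamma):=\min(d_0,d_+,d_-).
$$
A \emph{chain} is a concatenation of essential arcs that changes side at every junction; it may run along $\gamma$ at a junction. The lift of a chain does not backtrack in the tree dual to the lifts of $\gamma$. Hence a closed chain of $j$ arcs is homotopic to a geodesic that crosses $\gamma$ exactly $j$ times, and its length is at least $j\Lambda$.

\begin{Lem}\label{lem:arcs}
\begin{itemize}
\item[(a)] $\sinh(m/2)\sinh(s/2)\ge\cosh(s_X/4)$. In particular, $m\ge2\log(4/s)$.
\item[(b)] $m\le W\le\Lambda\le W+\min(s/2,s^2)$.
\item[(c)] A chain of $j+1$ arcs with endpoints on $\gamma$ has length at least $j\Lambda+m-s$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Take two lifts at distance $m$. For suitable generators of their stabilizers, the product has half-trace $1-2\sinh^2(s/2)\sinh^2(m/2)$, up to sign. This number is less than $1$ and the product is nontrivial, so the number is at most $-\cosh(s_X/2)$. This is the claim.

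(b) A closed geodesic crossing $\gamma$ is a closed chain with as many arcs of type $++$ as of type $--$. So $\Lambda\ge W\ge m$. Conversely, join the one or two orthogonal arcs that realize $W$ by subarcs of $\gamma$ of length $u\le s/2$. The resulting closed chain gives $\Lambda\le W+s/2$. If $s\le1/2$, then $m>2$, and we can straighten each junction between the two points at distance $1$ from $\gamma$. The new segment has length $x$ with $\cosh x=\cosh^2(1)\cosh u+\sinh^2(1)$, so $x\le2+s^2$.

(c) Call a chain \emph{balanced} if its two ends lie on opposite sides of $\gamma$. A balanced chain of $n$ arcs can be closed up along $\gamma$, so its length is at least $n\Lambda-s/2$. Since $\Lambda\ge m$, this proves (c) for balanced chains. Otherwise, suppose that both ends are on the side $+$. Remove the first arc that terminates on the side $+$; it has length at least $m$. Each of the two remaining chains is balanced or empty, and (c) follows.
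\end{proof}

\begin{Lem}\label{lem:area}
Suppose that $0<2w_\pm\le d_\pm$ and $w_++w_-\le d_0$. Then
$$
s(\sinh w_++\sinh w_-)\le12(g-1).
$$
Consequently $W\le2\sinh^{-1}(6(g-1)/s)$, and $W\le m/2+\log(24g/s)$ if $s\le1$.
\end{Lem}

\begin{proof}
Cut $X$ along $\gamma$, and let $\widetilde S\subset\mathbb H$ be the universal cover of a component. For a boundary line $L$ of $\widetilde S$, let $w_L=w_\pm$ according to its side. Let $\rho_L$ be the signed distance to $L$, positive on $\widetilde S$. The functions $F_L=\sinh\rho_L/\sinh w_L$ are linear in the hyperboloid model, and the sets $\{F_L<1\}$ are disjoint. So $\{F_L=F_{L'}\}$ is a geodesic at distance at least $w_L$ from $L$.

The region where $F_L$ is smallest is a convex polygon containing the half-plane behind $L$. By cocompactness, its boundary meets each perpendicular to $L$, necessarily once. These boundaries project to a spine of the cut surface whose vertices have valence at least $3$. The spine has Euler characteristic $2-2g$, so it has at most $6(g-1)$ edges. Dropping perpendiculars from its vertices divides $X$ into at most $12(g-1)$ quadrilaterals with bases on $\gamma$.

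Consider one of them, with base of length $e$ on $L$ and area $\omega<\pi$. Its top lies on a geodesic at distance $u\ge w_L$ from $L$. The signed area under this geodesic, from the common perpendicular to the position $x$ on $L$, is $\arcsin(\sinh u\sinh x)$. The derivative of this odd function increases with $|x|$. Therefore $\sin(\omega/2)\ge\sinh u\sinh(e/2)$, and $e\sinh w_L\le2\sin(\omega/2)$. The areas add up to $4\pi(g-1)$, so concavity gives
$$
s(\sinh w_++\sinh w_-)\le12(g-1)\cdot2\sin(\pi/6).
$$

For the first consequence, take $w_\pm=Wd_\pm/(d_++d_-)$ and use convexity of $\sinh$. For the second, assume $d_+\le d_-$ and take $w_+=m/2$, $w_-=W-m/2$.
\end{proof}

\textbf{Intersection number.} The next lemma shows that $1/(s\Lambda(\gamma))\le\Is(X)$.

\begin{Lem}\label{lem:simple}
The infimum defining $\Lambda(\gamma)$ may be taken over simple closed geodesics.
\end{Lem}

\begin{proof}
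Fix $\beta$ crossing $\gamma$. Among finite families of closed geodesics whose total intersection number with $\gamma$ is at least $i(\gamma,\beta)$, choose one of least total length, with primitive members. Suppose that it has a transverse crossing. For suitable loops $f_1,f_2$ based there, the curves involved and their two smoothings are, in some order, $\{f_1,f_2\}$, $\{f_1f_2\}$ and $\{f_1f_2^{-1}\}$. Both smoothings have corners, so they can be shortened.

Let $T$ be the Dehn twist about $\gamma$. For any loop $f$, the geodesic length of $T^nf$ is $ns\,i(\gamma,f)+o(n)$. Apply $T^n$ to the identity $\operatorname{tr}f_1\operatorname{tr}f_2=\operatorname{tr}f_1f_2+\operatorname{tr}f_1f_2^{-1}$ and compare growth rates. We find that none of the numbers
$$
i(\gamma,f_1)+i(\gamma,f_2),\qquad i(\gamma,f_1f_2),\qquad i(\gamma,f_1f_2^{-1})
$$
exceeds both of the others. So one of the smoothings contradicts minimality. Hence all members of the family are simple, and one of them has ratio at most $\ell(\beta)/i(\gamma,\beta)$.
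\end{proof}

For unit speed geodesics $\alpha,\beta:\mathbb R\to X$, let $Z\subset\mathbb R^2$ be the set of parameter pairs of transverse intersections. We give $\mathbb R^2$ the norm $|x|+|y|$.

\begin{Lem}\label{lem:sep}
Let $(x,y)\in Z$, and let $P$ be a lift of $\alpha(x)$. The number of points of $Z$ within distance $R$ of $(x,y)$ is at most the number of $f\in\pi_1(X)$ with $d(P,fP)\le R$. In particular, two geodesic arcs of length at most $2$ have at most $C(\delta)$ crossings at points where all nontrivial loops have length at least $\delta$.
\end{Lem}

\begin{proof}
Choose lifts with $\tilde\alpha(x)=\tilde\beta(y)=P$. Each $(x',y')\in Z$ determines an element $f$ with $\tilde\alpha(x')=f\tilde\beta(y')$, and $d(P,fP)\le|x-x'|+|y-y'|$. Two lines cross at most once, so $f$ determines $(x',y')$. The crossings in the last statement are therefore $\delta$-separated in a square of side $2$.
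\end{proof}

\section{Bounds on all of moduli space}\label{sec:global}

In this section, we prove the lower bounds in Theorem \ref{thm:main} and the inequality $I\le36J$.

\begin{Lem}\label{lem:lower}
For every simple closed geodesic $\gamma$, we have
$$
I_\Delta(X)\ge\frac1{s(V+6s)}\qquad\text{and}\qquad I(X)\ge\frac1{s(D+6s)}.
$$
\end{Lem}

\begin{proof}
By Lemma \ref{lem:arcs}(b), it is enough to prove the first inequality. Assume $d:=d_+\le d_-$, and orient $\gamma$ with the side $+$ on its left. Put $u=d-\log4+3s=(V+6s)/2$, which is positive by Lemma \ref{lem:arcs}(a). Follow an arc realizing $d_+$, and then follow $\gamma$ in the positive direction, for a length $t$, back to the starting point. By adding full turns, we arrange that $u+2s\le t<u+3s$.

This loop lifts to an infinite polygon whose sides have lengths $d$ and $t$ alternately, and which turns left by a right angle at each vertex. Let $L$ contain a side of length $t$. The deck transformation $f$ of the loop is the product of the reflections in the perpendicular bisectors of two consecutive sides. By Lemma \ref{lem:arcs}(a), $\sinh(t/2)\sinh(d/2)>1$. So these bisectors have a common perpendicular, which is the axis of $f$, and they bound a right-angled pentagon with it and the two half-sides. If $\rho$ is the distance from the axis to $L$, then
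$$
\cosh(\ell_f/2)=\sinh(t/2)\sinh(d/2),\qquad\cosh(d/2)=\sinh(\ell_f/2)\sinh\rho.
$$
The first formula gives $\ell_f\le t+d-\log4\le2u$. The projection of the axis to $L$ has length $t'$ with $\sinh(t'/2)=1/\sinh\rho$. Hence, using Lemma \ref{lem:arcs}(a) again,
$$
\cosh(t'/2)=\tanh(d/2)\cosh(t/2)\ge\frac{\cosh(t/2)}{\cosh(s/2)}>\cosh\frac{t-s}2.
$$
So the axis crosses its image under $a^n$ whenever $0<|n|s\le t-s$. Two non-commuting elements of $\pi_1(X)$ freely generate a free group, so the double cosets $\langle f\rangle a^n\langle f\rangle$ are distinct. The closed geodesic $\eta$ of $f$ therefore has $i(\eta,\eta)\ge2(t/s-2)\ge2u/s$, and $i(\eta,\eta)/\ell(\eta)^2\ge1/(2su)$.
\end{proof}

\textbf{Proof of Theorem \ref{thm:main}, the multiplicative bounds.} Lemma \ref{lem:lower} gives $I\ge J/7$.

For the upper bound, fix $P\in\mathbb H$, and let $a\ne1$ be a deck transformation that moves $P$ least. A shortest loop at a point is simple. So $a$ generates the stabilizer of a lift $L$ of a simple closed geodesic $\gamma$. Put $\rho=d(P,L)$, and let $R=R(P)\ge s$ be the least displacement of $P$ by an element outside $\langle a\rangle$. Then $m\le R+2\rho$. Since $D\le2m$, we obtain
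$$
1/s\le(2R+4\rho)J.
$$
Also $R\ge1$. Otherwise \eqref{eq:disp} would give
$$
\sinh(m/2)\sinh(s/2)\le e^{1/2}\cosh\rho\,\sinh(s/2)\le e^{1/2}\sinh(1/2)<1,
$$
contrary to Lemma \ref{lem:arcs}(a).

Let $n\ge1$ be the largest integer with $d(P,a^nP)\le R$. If $\rho\le R$, then $n\le R/s\le6JR^2$. If $\rho>R$, then \eqref{eq:disp} gives $ns\le R\cosh(\rho/2)/\cosh\rho\le R/\rho$, so $n\le6JR\le6JR^2$. Thus at most $2n+1\le18JR^2$ elements move $P$ by less than $R$.

Now let $\alpha,\beta$ be closed geodesics, and give each point of $Z$ the radius $R$ of its intersection point. In $Z\cap[0,T]^2$, select a point of largest radius $R$, delete all points at distance less than $R$ from it, and repeat. By Lemma \ref{lem:sep}, each step deletes at most $18JR^2$ points. The open balls of radius $R/2$ about the selected points are disjoint, and have area $R^2/2$. Hence
$$
|Z\cap[0,T]^2|\le36J\,(T+\max R)^2.
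$$
Dividing by $T^2$ and letting $T\to\infty$ gives $i(\alpha,\beta)\le36J\,\ell(\alpha)\ell(\beta)$. \qed

\section{Intersections in the thin and thick parts}\label{sec:thin}

In this section, we state the sharp upper bound, deduce the rest of Theorem \ref{thm:main} from it, and then prove it.

\textbf{Overview.} Let $b_0\ge1$ be the universal constant of Lemma \ref{lem:count} below, and put
$$
b=b_0+4,\qquad\epsilon=\min(e^{-40},b^{-2}).
$$
(The value of $b_0$ does not depend on $\epsilon$.) Let $\Gamma$ be the set of simple closed geodesics of length at most $\epsilon$. For $\gamma\in\Gamma$, define
$$
H(\gamma):=m-\log4-bs.
$$
Since $m\ge80$, the definitions give
\begin{equation}\label{eq:H}
D\ge m,\qquad2H\ge2m-4\ge m,\qquad2H\ge D-2bs.
\end{equation}

\begin{Prop}\label{prop:key}
There is a universal constant $K_0$ with the following property. Suppose that $K\ge K_0$ and that, for every $\gamma\in\Gamma$,
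$$
\text{\rm(A)}\quad K\ell(\gamma)\Lambda(\gamma)\ge1,\qquad\qquad\text{\rm(B)}\quad2K\ell(\gamma)H(\gamma)\ge1.
$$
Then $I(X)\le K$. Without assumption {\rm(B)}, we still have $\Is(X)\le K$.
\end{Prop}

\textbf{Proof of Theorem \ref{thm:main}, the additive bound.} By the multiplicative bounds, we may assume that $J\ge\max(K_0,\epsilon^{-2})$. A geodesic realizing $J$ has $s^2\le1/J$. So it lies in $\Gamma$ and has $D\ge m\ge\log J$. Lemma \ref{lem:lower} gives $I\ge J-6/D^2\ge J-6/\log^2J$.

Now take $K=J+b/\log^2J$. Condition (A) holds since $\Lambda\ge D\ge s$. Condition (B) is clear if $s\ge1/J$. If $s<1/J$, then $D\ge2\log J$, and
$$
\frac1{2sH}\le\frac1{s(D-2bs)}\le\frac1{sD}+\frac{4b}{D^2}\le K.
$$
So $I\le K$ by Proposition \ref{prop:key}. \qed

\medskip
We turn to Proposition \ref{prop:key}. If $\Gamma$ is empty, then $I\le36J\le36/\epsilon^2$, and we take $K_0$ larger than this. Pairs of geodesics containing a member of $\Gamma$ are covered by (A). So assume $\Gamma\ne\emptyset$, and fix primitive closed geodesics $\alpha,\alpha'\notin\Gamma$. Subarcs are always understood as intervals of parameters.

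\textbf{Thick part.} For $\gamma\in\Gamma$, put
$$
r=r(\gamma):=\log(1/s)\ge40,\qquad h=h(\gamma):=m/2-r\ge\log4,
$$
and let $O_\gamma$ be the closed $r$-neighborhood of $\gamma$. These collars are disjoint annuli, and their boundary circles have length $s\cosh r<1$. The \emph{thick part} $Y$ is the set of points at distance at least $r(\gamma)-10$ from each $\gamma\in\Gamma$. By \eqref{eq:disp}, every nontrivial loop based in $Y$ has length at least $\epsilon$.

\textbf{Thin part.} A \emph{visit} of $\alpha$ to $\gamma$ is a maximal subarc $v$ in $O_\gamma$ with $\ell(v)\ge20$. It has \emph{type 1} if it crosses $\gamma$, and \emph{type 2} otherwise. Points of $\alpha$ that belong to no visit lie in $Y$.

Lift $v$ to the $r$-neighborhood of $L$, and extend it to a complete geodesic. Let $t=t(v)<\infty$ be the length of the projection of this geodesic to $L$, and put
$$
\tau(v):=t(v)+b_0s.
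$$
At arclength $x$ from the point nearest to $L$, the distance $\rho$ to $L$ satisfies $\sinh\rho=|\sinh x|/\cosh(t/2)$ for type 1, and $\sinh\rho=\cosh x/\sinh(t/2)$ for type 2. It follows that $v\cap Y$ is covered by two arcs of length $12$, and that
\begin{equation}\label{eq:len}
\sinh\frac{\ell(v)}2=\sinh r\cosh\frac t2\quad\text{(type 1)},\qquad\cosh\frac{\ell(v)}2=\sinh r\sinh\frac t2\quad\text{(type 2)}.
\end{equation}
For $v$ of type 2, let $\bar v$ be the arc obtained by prolonging $v$ by $h+1$ at each end.

\begin{Lem}\label{lem:count}
For a suitable universal $b_0$, visits $v,v'$ of $\alpha,\alpha'$ to the same $\gamma$ satisfy:
\begin{itemize}
\item if both have type 1, they cross at most $(\tau(v)+\tau(v'))/s$ times;
\item if $v$ has type 2 and $v'$ has type 1, they cross at most $\tau(v)/s$ times;
\item if both have type 2, then $\bar v$ and $\bar v'$ cross at most $2\sqrt{\tau(v)\tau(v')}/s$ times.
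\end{itemize}
\end{Lem}

\begin{proof}
Lift both arcs near $L$. A crossing gives points $P,P'$ on the lifts and an element $f$ with $P=fP'$. We first count the crossings with $f=a^n$.

Projection to $L$ identifies $\partial\mathbb H\setminus\partial L$ with two copies of $\mathbb R$, on which $a$ translates by $s$. A line of type 1 has one endpoint in each copy. A line of type 2 has both endpoints in one copy. In either case, their coordinates differ by $t$. Two lines cross only if their endpoints are linked. For two lines of type 1, this confines $ns$ to an interval of length at most $t+t'$. In the mixed case, it confines $ns$ to an interval of length $t$. For two lines of type 2, an endpoint of the longer interval must lie in the shorter one. So the number of values of $n$ is at most $(t+t')/s+1$, $t/s+1$ and $2\min(t,t')/s+2$, respectively.

If $f\notin\langle a\rangle$, then $d(P,L)+d(P',L)\ge m>2r$. This is possible only in the third case. There both distances are at most $m/2+1$, so both are at least $m/2-1=r+h-1$. Hence $P$ and $P'$ lie in the terminal subarcs of length $2$ of the prolonged visits.

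Moreover, $P$ is within distance $2$ of a point $Q$ with $d(Q,L)=m/2-1>r$. Elements outside $\langle a\rangle$ move $Q$ by at least $2$. Nontrivial powers of $a$ move it by at least $2\sinh^{-1}(1/4)$, by \eqref{eq:disp}. Using \eqref{eq:disp} again, every nontrivial element moves $P$ by at least $2\sinh^{-1}(e^{-2}/4)$. By Lemma \ref{lem:sep}, the number of such crossings is bounded by an absolute constant, which we call $2b_0-2$. The total in the third case is then at most $2\min(\tau(v),\tau(v'))/s$.
\end{proof}

\textbf{Splitting the length.} For a visit $v$ of type 1, let $v^*$ be a shortest path in $O_\gamma$ with the same endpoints. It crosses $\gamma$ once, and $2r\le\ell(v^*)\le2r+s$. Define $p(v):=\ell(v)-\ell(v^*)\ge0$.

\begin{Lem}\label{lem:weights}
A visit of type 1 satisfies $\tau(v)\le p(v)+2$. For a visit of type 2, there are positive numbers $p(v),y(v)$ such that
$$
p(v)+y(v)=\ell(v)+2h-s,\qquad\tau(v)\le p(v),\qquad\tau(v)H\le p(v)y(v).
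$$
In both cases, $\ell(v)-p(v)\ge10$.
\end{Lem}

\begin{proof}
We omit $v$ from the notation, and recall that $bs\le\sqrt s$. For type 1, and for type 2 with $t\ge r$ (so that $e^{-t}\le s$), formula \eqref{eq:len} gives
$$
\ell\ge2r+t-\log4-3s.
$$
For type 1, this yields $\tau\le p+\log4+bs\le p+2$. For type 2 with $t\ge r$, take $p=\tau$. Then $y\ge m-\log4-bs=H$. In both cases $\ell-p\ge2r-2$.

For type 2 with $t<r$, take $p=\ell/2\ge10$. We claim that $\ell^2\ge8r\tau$. Note that $\tau\le t+1\le r+1$.
\begin{itemize}
\item If $t\ge2$, then \eqref{eq:len} gives $\ell\ge2r+t-4\ge2r+\tau-5$. So
$$
\ell^2-8r\tau\ge(2r-\tau)^2-10(2r+\tau)\ge(r-1)^2-10(3r+1)>0.
$$
\item If $t\le2$ and $\ell\ge r$, then $\ell^2\ge24r\ge8r\tau$.
\item If $\ell\le r$, then \eqref{eq:len} gives $t\le1/\sinh(r/2)\le3\sqrt s$. So $8r\tau\le32re^{-r/2}<\ell^2$.
\end{itemize}
This proves the claim. As $\tau\le2r$, it implies $\tau\le p$. Finally,
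$$
py=\ell^2/4+p(2h-s)\ge\tau(2r+2h-s)\ge\tau H.\qedhere
$$
\end{proof}

For $\gamma\in\Gamma$, let $p_\gamma$ be the sum of $p(v)$ over all visits of $\alpha$ to $\gamma$. Let $y_\gamma$ be the sum of $y(v)$ over those of type 2, and let $k_\gamma$ be the number of those of type 1. Put
$$
p=\sum_\gamma p_\gamma,\qquad k=\sum_\gamma k_\gamma,\qquad q=\ell(\alpha)-p,\qquad z_\gamma=q-y_\gamma.
$$

\begin{Lem}\label{lem:budget}
For every $\gamma\in\Gamma$:
\begin{itemize}
\item[(a)] $z_\gamma\ge k_\gamma\Lambda(\gamma)$;
\item[(b)] $z_\gamma\ge9k$;
\item[(c)] $\alpha\cap Y$ is covered by at most $2q/\epsilon$ arcs of length $1$. The part of it outside the prolonged type 2 visits to $\gamma$ is covered by at most $2z_\gamma/\epsilon$ such arcs.
\end{itemize}
\end{Lem}

\begin{proof}
First suppose that $\alpha$ has visits of type 2 to $\gamma$. Call the arcs between consecutive such visits \emph{gaps}. By Lemma \ref{lem:weights},
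$$
z_\gamma=\sum_{\text{gaps }G}z(G),\qquad\text{where}\quad z(G):=\ell(G)-\sum_{v\subset G}p(v)-2h+s.
$$
The distance to a line is convex along a geodesic. Hence different visits along a lift of $\alpha$ are near different lifts of curves of $\Gamma$.

(a) Extend a gap $G$ at both ends by the perpendiculars of length $r$ to $\gamma$. The curves of $\Gamma$ cut the extended path into pieces. Each piece is \emph{good}, meaning that its lift joins two different lifts of curves of $\Gamma$. We shorten the path while keeping every piece good.

Replace each type 1 visit $v\subset G$ by $v^*$. Up to homotopy, this only slides the endpoints of the pieces along $\Gamma$. Next replace the type 2 visits in $G$, one at a time, by one of the two arcs of the collar boundary with the same endpoints. At least one choice keeps the piece good. Indeed, let the lift of the piece start on $L_0$, and let $f$ generate the stabilizer of the lifted collar being visited. The two choices end on lines $L_1$ and $f^{\pm1}L_1$, while the unchanged piece ends on some $f^nL_1\ne L_0$. So the two choices cannot both end on $L_0$.

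The lift of the new path does not backtrack in the tree dual to the lifts of $\Gamma$. So the new path is a chain for $\gamma$ with $j+1$ arcs, where $j$ is the number of times $G$ crosses $\gamma$. Its length is at most
$$
\ell(G)-\sum_{v\subset G}p(v)+2r=z(G)+m-s.
$$
Lemma \ref{lem:arcs}(c) gives $z(G)\ge j\Lambda$. Now sum over the gaps.

(b) Suppose that $G$ contains $n$ visits, and has length $u$ outside them. Then $z(G)\ge u-2h+10n$. If $n=0$, the extended gap is an essential arc, so $u\ge2h$. If $n\ge1$, follow the extended gap to the start of its first visit, go once around that boundary circle, and return. This is an essential arc of $\gamma$, so its length is at least $m$. Hence the part of $G$ before its first visit has length at least $h-1/2$. The same holds for the part after its last visit. In all cases $z(G)\ge9n$, and (b) follows.

(c) Let $G'$ be what remains of $G$ after removing length $h+1$ from each end. If $n=0$, then $G'$ is empty or has length at most $z(G)-2$. So at most $z(G)$ unit arcs cover it. If $n\ge1$, the part of $G'$ outside the visits has at most $n+1$ components, of total length at most $u-2h+1\le z(G)$. Each visit needs at most $24$ further unit arcs. So $G'\cap Y$ is covered by at most $z(G)+25n+1\le4z(G)$ unit arcs. This proves the second statement. For the first, note that $q$ is at least the length of $\alpha$ outside its visits plus $10$ for each visit. If there is a visit, the same count gives at most $4q$ arcs. If there is none, then $q=\ell(\alpha)>\epsilon$ and $\lceil q\rceil\le2q/\epsilon$.

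Finally, suppose that $\alpha$ has no visit of type 2 to $\gamma$. Then $z_\gamma=q$, and (b) and (c) follow from the bound on $q$ just given. If $k_\gamma\ge1$, the shortening in (a), applied to all of $\alpha$, gives a closed chain of $k_\gamma$ arcs and length at most $q$. This proves (a).
\end{proof}

\textbf{Proof of Proposition \ref{prop:key}.} We mark the quantities belonging to $\alpha'$ with a prime. Choose $\gamma_0\in\Gamma$ that maximizes $y_\gamma y'_\gamma$, and write $y,y',z,z'$ for the values at $\gamma_0$. Put
$$
E:=zq'+z'q.
$$
Since $y=q-z\le q$ and $y'=q'-z'\le q'$, Lemma \ref{lem:budget}(b) gives
\begin{equation}\label{eq:slack}
yy'\le\tfrac12(yq'+y'q)=qq'-E/2,\qquad2kq'+2k'q\le E/4.
\end{equation}

Let $N_\gamma$ be the total number of crossings counted in Lemma \ref{lem:count} for visits to $\gamma$. Every other crossing of $\alpha$ and $\alpha'$ lies in $Y$. On at least one of the two curves, it also lies outside the prolonged type 2 visits to $\gamma_0$. By Lemmas \ref{lem:budget}(c) and \ref{lem:sep}, the number of these crossings is at most $4\epsilon^{-2}C(\epsilon)E$. Taking $K_0\ge16\epsilon^{-2}C(\epsilon)$, we get
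\begin{equation}\label{eq:total}
i(\alpha,\alpha')\le\sum_\gamma N_\gamma+KE/4.
\end{equation}

By Lemmas \ref{lem:count} and \ref{lem:weights} and the Cauchy--Schwarz inequality,
$$
N_\gamma\le\frac{(p_\gamma+2k_\gamma)k'_\gamma+(p'_\gamma+2k'_\gamma)k_\gamma}{s}+\frac2{sH}\sqrt{p_\gamma y_\gamma p'_\gamma y'_\gamma}.
$$
By (A) and Lemma \ref{lem:budget}(a), we have $k_\gamma/s\le K(q-y_\gamma)$ and $k'_\gamma/s\le K(q'-y'_\gamma)$. By (B), the last term is at most
$$
4K\sqrt{p_\gamma y_\gamma p'_\gamma y'_\gamma}\le K\Big(p_\gamma y'_\gamma+p'_\gamma y_\gamma+2\sqrt{p_\gamma p'_\gamma\,yy'}\Big).
$$
When we add these bounds, the terms $p_\gamma y'_\gamma$ and $p'_\gamma y_\gamma$ cancel. This leaves
$$
N_\gamma/K\le(p_\gamma+2k_\gamma)q'+(p'_\gamma+2k'_\gamma)q+2\sqrt{p_\gamma p'_\gamma\,yy'}.
$$
The square roots contribute at most $2\sqrt{pp'yy'}\le pp'+yy'$ to the sum over $\gamma$. So \eqref{eq:slack} and \eqref{eq:total} give
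$$
i(\alpha,\alpha')/K\le pq'+p'q+\frac E4+pp'+qq'-\frac E2+\frac E4=\ell(\alpha)\ell(\alpha').
$$

Condition (B) was used only for visits of type 2. For such a visit, \eqref{eq:len} forces $t>s$, so its line crosses its own image under $a$. Simple geodesics therefore have no visits of type 2, and the statement about $\Is$ follows. \qed

\section{Small systole}\label{sec:sys}

In this section, we prove Theorem \ref{thm:exact} and the inequalities in Theorem \ref{thm:opt}.

\textbf{Proof of Theorem \ref{thm:exact}.} Take $c\le\epsilon$, and put $K=\max_{\gamma\in\Gamma}1/(\ell(\gamma)\Lambda(\gamma))$. By Lemma \ref{lem:simple}, it is enough to show that $I(X)\le K$. Condition (A) holds by definition. Lemmas \ref{lem:arcs}(b) and \ref{lem:area}, applied to a systole, give
$$
K\ge\frac1{s_X(2\log(12g/s_X)+1)}\ge\frac{\sqrt g}{c\,(3\log g+2\log(12/c)+1)}.
$$
So, for a small universal $c$, we have $K\ge K_0$ and $K\ge4\sqrt g/\log(32\sqrt g)$.

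It remains to check (B) for $\gamma\in\Gamma$. If $s\ge1/(8\sqrt g)$, then \eqref{eq:H} gives
$$
2sH\ge2s\log(4/s)\ge\frac{\log(32\sqrt g)}{4\sqrt g}\ge\frac1K.
$$
If $s<1/(8\sqrt g)$, then Lemmas \ref{lem:area} and \ref{lem:arcs}(a) give
$$
2m-W\ge3\log\frac4s-\log\frac{24g}s=\log\frac8{3gs^2}>5.
$$
Hence $2H\ge W+1\ge\Lambda$, and (B) follows from (A). Proposition \ref{prop:key} now gives $I(X)=K$. \qed

\medskip
\textbf{Proof of Theorem \ref{thm:opt}, the inequalities.} For a systole $\gamma$ we have $1/(s_XI(X))\le\Lambda(\gamma)$. So the right inequality follows from Lemmas \ref{lem:arcs}(b) and \ref{lem:area}.

The function
$$
F(s)=2s\sinh^{-1}\Big(\frac{\cosh(s_X/4)}{\sinh(s/2)}\Big)
$$
is increasing on $(0,\epsilon]$, since $F'(s)\ge2\log(4/s)-s\coth(s/2)>0$. By Lemma \ref{lem:arcs}(a), every $\gamma\in\Gamma$ satisfies $sm\ge F(s)\ge F(s_X)$. Both $\Lambda$ and $2H$ are at least $m$, so (A) and (B) hold with $K=1/F(s_X)$. If $s_0$ is small, then $K\ge K_0$. Hence $I(X)\le1/F(s_X)$, which is the left inequality. \qed

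\section{Examples}\label{sec:ex}

In this section, we show that Theorem \ref{thm:opt} is sharp and prove Theorem \ref{thm:ex}. Throughout, $s\le\epsilon$.

\textbf{Regular hexagons.} Consider the right-angled hexagon with three alternate \emph{short} sides of length $x\le\epsilon$. Its \emph{long} sides have length
$$
\phi(x)=2\sinh^{-1}\Big(\frac1{2\sinh(x/2)}\Big)=2\log\frac2x+O(x^2).
$$
For $n\ge3$, take two copies of an oriented $n$-gon, triangulated by diagonals. Glue the $j$-th side of one to the $j$-th side of the other, for each $j$, reversing the direction of the side. Replace each triangle by a copy of the hexagon, with long sides in place of edges. This gives an oriented hyperbolic surface $S_n(x)$ with geodesic boundary, made of $2n-4$ hexagons. Vertex $j$ of one polygon is identified with vertices $j\pm1$ of the other. So $S_n(x)$ has one boundary component if $n$ is odd, and two of equal length if $n$ is even.

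\begin{Lem}\label{lem:hex}
The shortest essential arc in $S_n(x)$ has length $\phi(x)$. Every closed geodesic in its interior is longer than $\epsilon$.
\end{Lem}

\begin{proof}
Write $\phi=\phi(x)$. The perpendiculars from the center of a hexagon to its long sides cut it into three pentagons. Each pentagon contains all segments of length $\phi/2$ perpendicular to its short side. These segments fill embedded collars of width $\phi/2$ about the boundary. Since the long sides are essential arcs, this proves the first statement.

The perpendiculars from the center have length $\rho<1$, because $\cosh\rho\,\sin(\pi/3)=\cosh(x/2)$. By convexity, every point is within $\phi/2+1$ of the boundary. An interior geodesic of length at most $\epsilon$ would have a collar as in \S\ref{sec:thin}, of radius $r\ge40$. Going from the boundary to this collar, around it, and back would give an essential arc of length at most $\phi+3-2r<\phi$, a contradiction.
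\end{proof}

\textbf{Proof of Theorem \ref{thm:opt}, sharpness.} Build a closed surface from $2g-2$ pairs of pants with all cuffs of length $s$. Arrange that two cuffs of one pair of pants are glued together so that the seam between them closes up. By the collar theorem, the systole is $s$. The seam is a closed geodesic of length $\phi(s/2)$ that crosses a cuff once. So $I\ge1/(s\phi(s/2))$, and the left bound is attained.

For the right bound, glue together the two boundary components of $S_{2g}(x)$, where $x=s/(6(g-1))$. The result has genus $g$. By Lemma \ref{lem:hex}, $\Gamma$ consists only of the glued curve, which has length $s$. If $s\le c/\sqrt g$, the proof of Theorem \ref{thm:exact} gives
$$
\frac1{sI}=\Lambda\ge\phi(x)=2\sinh^{-1}\Big(\frac{6(g-1)}s\Big)+O(s^2),
$$
as required. \qed

\medskip
\textbf{Proof of Theorem \ref{thm:ex}.} Glue $S_3(s/6)$ to $S_{2g-1}(s/(12g-18))$ along their boundaries. This gives $X\in\Mg$ with a separating geodesic $\gamma$ of length $s$. By Lemma \ref{lem:hex}, we have $\Gamma=\{\gamma\}$, $s_X=s$, $d_+=\phi(s/6)$ and $d_-=\phi(s/(12g-18))$. Therefore
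$$
W=\log\frac{144(2g-3)}{s^2}+O(s^2),\qquad V=4\log\frac6s+O(s^2).
$$
Proposition \ref{prop:key} and Lemma \ref{lem:lower} give
\begin{equation}\label{eq:ex}
\Is(X)\le\max\Big(K_0,\frac1{sW}\Big),\qquad I(X)\ge I_\Delta(X)\ge\frac1{s(V+6s)}.
\end{equation}
The other simple geodesics contribute at most $\epsilon^{-2}$ to $J(X)$. So Theorem \ref{thm:main} gives $I(X)\sim1/(sD)$ whenever $sD\to0$.

(a) Take $s=3/\sqrt g$. As $g\to\infty$, we have $W-V\to\log2$ and $sW\to0$. So \eqref{eq:ex} gives $\Is(X)<I(X)$ for large $g$.

(b) Take $s=1/\log^2g$. Then $W\sim\log g$, $V\sim8\log\log g$ and $sW\to0$. So $I(X)\sim1/(sV)$, and \eqref{eq:ex} gives $\Is/I\to0$ and $I_\Delta/I\to1$.

(c) Fix $g$ and take $s\le c/\sqrt g$. By the proof of Theorem \ref{thm:exact} and by \eqref{eq:ex},
$$
I(X)=\frac1{s\Lambda}\le\frac1{sd_+}<\frac1{s(d_+-\log4+3s)}\le2I_\Delta(X).
$$

(d) Take $s=g^{-\theta}$. Then $W\sim(1+2\theta)\log g$ and $V\sim4\theta\log g$, and the limit follows from $I(X)\sim1/(sD)$. \qed

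\end{document}
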